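\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\Cy}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\wt}{\mathrm{wt}}

\begin{document}

\title{Martin boundaries of percolation clusters in hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ancona's theorem identifies the Martin boundary of a non-amenable hyperbolic graph of bounded degree with its Gromov boundary. We prove that this identification survives Bernoulli bond percolation, although non-amenability does not. For $p$ close to $1$, almost surely the Martin boundary of every infinite cluster is its limit set, and every boundary point is minimal.

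For one-ended transitive graphs we prove this for all $p$ above an explicit duality threshold, and the limit set is then the whole Gromov boundary. For transitive tilings of the hyperbolic plane the threshold is sharp and equals $p_u$: the Martin boundary is the circle at infinity for $p>p_u$, and is disconnected for $p_c<p<p_u$.

The proofs rest on an Ancona inequality at good points of an arbitrary subgraph, and on a covering argument which finds such points in all directions at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(V,E)$ be an infinite connected graph of bounded degree, and let $K$ be a connected subgraph on which simple random walk is transient. If $p_n$ denotes the $n$-step transition probability on $K$, the \emph{Green function}
\[
\G(x,y)=\frac1{\deg_K(y)}\sum_{n\ge0}p_n(x,y)
\]
is finite and symmetric. Fix $o\in K$. The \emph{Martin boundary} of $K$ is the set of pointwise limits of the kernels $k_y=\G(\cdot,y)/\G(o,y)$ as $y$ leaves every finite set. Every positive harmonic function on $K$ is, in exactly one way, an integral of minimal points of this boundary \cite[\S24]{Woess}. The basic geometric description of a Martin boundary is the following.

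\begin{thm}[Ancona \cite{Ancona}]\label{thm:ancona}
If $X$ is hyperbolic and non-amenable, then the Martin compactification of $X$ is the Gromov compactification $X\cup\partial X$, and all boundary points are minimal.
\end{thm}

Now keep each edge of $X$ independently with probability $p$. The components of the resulting graph are called \emph{clusters}. We write $p_c$ and $p_u$ for the thresholds for existence and for uniqueness of an infinite cluster. Benjamini, Lyons and Schramm \cite{BLS} asked which potential-theoretic properties of a graph pass to its infinite clusters. For Theorem~\ref{thm:ancona} the question reads as follows.

\begin{prob}\label{prob}
Let $X$ be hyperbolic and non-amenable, let $K$ be an infinite cluster, and let $\Lambda(K)\subset\partial X$ be its limit set. Does the identity of $K$ extend to a homeomorphism from $K\cup\Lambda(K)$ onto the Martin compactification of $K$?
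\end{prob}

We say that $K$ has \emph{geometric Martin boundary} if it is transient, the answer is positive, and all boundary points are minimal.

Theorem~\ref{thm:ancona} cannot be applied to the cluster. When $X$ is transitive and $p<1$, an infinite cluster contains arbitrarily long paths of vertices of degree two, so its spectral radius is $1$. When $X$ is also one-ended, the cluster is not quasi-isometrically embedded in $X$.

Much is known about the walk on $K$. On non-amenable Cayley graphs it is transient, has positive speed and admits non-constant bounded harmonic functions \cite{BLS}. Chen and Peres \cite{CP} proved that $K$ has anchored expansion for $p$ close to $1$. Hermon and Hutchcroft \cite{HH} extended this to all $p>p_c$ on non-amenable transitive graphs, and Vir\'ag \cite{Virag} derived speed and heat kernel bounds from it. For hyperbolic groups, Sakamoto \cite{Sak1,Sak2} proved a dimension formula for the harmonic measure of $K$ and the continuity of drift and entropy in $p$. These results describe the directions that the walk chooses. Problem~\ref{prob} concerns \emph{every} direction, including exceptional ones along which defects accumulate. In the plane, the Martin boundary of a transient bounded degree triangulation is known to be a circle \cite{ABGN,HP}, but clusters have faces of unbounded size. We know of no earlier answer to Problem~\ref{prob} for a one-ended graph and any $p<1$.

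\subsection{Identification of the boundary}
Our first result has exactly the hypotheses of Theorem~\ref{thm:ancona}. In particular it covers every Cayley graph of every non-elementary hyperbolic group.

\begin{thm}\label{thm:A}
Let $X$ be a $\delta$-hyperbolic graph with degrees at most $\Delta$ and Cheeger constant at least $h>0$. There is $p_0=p_0(\delta,\Delta,h)<1$ such that for $p>p_0$, almost surely every infinite cluster has geometric Martin boundary.
\end{thm}

For one-ended graphs we do not need $1-p$ to be small. Suppose that $X$ is vertex-transitive. Let $\Cy$ be a family of cycles of bounded length which generates the cycle space over $\mathbb Z/2$ and is invariant under a transitive group of automorphisms. Every transitive hyperbolic graph has such a family. Let $Y$ be the graph with vertex set $E$ in which two edges are adjacent if they lie on a common member of $\Cy$. It has bounded degree, so
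\[
p_*(X,\Cy):=1-p_c^{\mathrm{site}}(Y)<1 .
\]

\begin{thm}\label{thm:B}
Let $X$ be vertex-transitive, one-ended, hyperbolic and non-amenable, and let $p>p_*(X,\Cy)$. Almost surely there is a unique infinite cluster $K$, its limit set is $\partial X$, and it has geometric Martin boundary.
\end{thm}

In the plane this threshold cannot be lowered.

\begin{thm}\label{thm:C}
Let $X$ be the $1$-skeleton of an edge-to-edge tiling of $\mathbb H^2$ by compact convex polygons whose symmetry group is transitive on vertices.
\begin{enumerate}
\item If $p>p_u$, then almost surely the Martin boundary of the infinite cluster is the circle $\partial\mathbb H^2$, and all its points are minimal.
\item If $p_c<p<p_u$, then almost surely the Martin boundary of every infinite cluster is disconnected.
\end{enumerate}
\end{thm}

Both ranges are non-empty \cite{BS}. The identification has the following consequences.

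\begin{cor}\label{cor:dirichlet}
Almost surely, each infinite cluster $K$ in Theorem~\ref{thm:A} or~\ref{thm:B} has these properties.
\begin{enumerate}
\item Positive harmonic functions on $K$ correspond bijectively to non-zero finite Borel measures on $\Lambda(K)$, and $\Lambda(K)$ with the harmonic measure is the Poisson boundary.
\item Every continuous function on $\Lambda(K)$ has a continuous harmonic extension to $K\cup\Lambda(K)$.
\end{enumerate}
\end{cor}

\begin{rem}
Randomness enters the proofs of Theorems~\ref{thm:A} and~\ref{thm:B} only through events that persist when edges are opened. Hence both theorems hold for any bond percolation that stochastically dominates Bernoulli percolation with the stated $p$. Random-cluster measures with $q\ge1$ and large enough edge parameter are examples.
\end{rem}

\begin{rem}
We do not settle Problem~\ref{prob} for all $p>p_c$. In the plane it remains open for $p\le p_u$, where the limit set may be a proper subset of the circle. We also do not know whether $p_*$ can be replaced by $p_u$ in Theorem~\ref{thm:B}.
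\end{rem}

\subsection{Ancona inequality}
The main tool is deterministic. Let $K$ be any connected subgraph of $X$. Write $d$ and $d_K$ for the graph distances in $X$ and $K$, and $\partial_KA$ for the set of edges of $K$ with exactly one endpoint in $A$.

\begin{defn}[Good points]\label{def:good}
Let $L\ge1$. A vertex $z\in K$ is \emph{$L$-good} if
\begin{enumerate}
\item[(G1)] $d_K(z,v)\le L\,d(z,v)$ for every $v\in K$;
\item[(G2)] $|\partial_KA|\ge|A|/L$ for every finite set $A\ni z$ that is connected in $K$.
\end{enumerate}
\end{defn}

Both conditions are anchored at $z$. They allow arbitrarily large traps and detours, provided these lie proportionally far from $z$. Below, $(x|y)_z$ is the Gromov product in $X$.

\begin{thm}\label{thm:ineq}
Let $X$ be $\delta$-hyperbolic with degrees at most $\Delta$, and let $z$ be an $L$-good point of a connected subgraph $K$. Then $K$ is transient. For each $r\ge0$ there is $C=C(\delta,\Delta,L,r)$ such that
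\[
C^{-1}\G(x,z)\G(z,y)\le\G(x,y)\le C\,\G(x,z)\G(z,y)
\]
for all $x,y\in K$ with $(x|y)_z\le r$.
\end{thm}

We call $\xi\in\Lambda(K)$ a \emph{conical limit of good points} if there are $L,r$ and $L$-good points $z_n\to\xi$ such that
\begin{equation}\label{eq:conical}
\limsup_{y\to\xi}\,(o|y)_{z_n}\le r\qquad\text{for every }n .
\end{equation}

\begin{thm}\label{thm:criterion}
Let $K$ be an infinite connected subgraph of a hyperbolic graph of bounded degree. If every point of $\Lambda(K)$ is a conical limit of good points, then $K$ has geometric Martin boundary.
\end{thm}

\subsection{On the proofs of Theorems \ref{thm:A} and \ref{thm:B}}
Ancona inequalities at selected points are known for walks on non-amenable groups. They hold at transition points in relatively hyperbolic groups \cite{GGPY}, at points of linear progress \cite{MS}, and at the good points of Liu and Yang \cite{LY}. We use two techniques from \cite{LY}. One is to split a trajectory at the excursion that jumps over the middle point. The other is to extract, from a bound on average, points at which that bound holds on all scales.

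In those works the walk is homogeneous and has spectral radius below $1$, so long trajectories have exponentially small total weight. This fails on a cluster. We use Vir\'ag's decomposition into islands and ocean \cite{Virag} to prove a substitute: trajectories that start near a good point and visit many \emph{distinct} vertices have exponentially small total weight. Theorem~\ref{thm:ineq} follows from this.

The remaining task is to find good points in uncountably many directions at once. For $p$ close to $1$, closed edges have small density in every large connected set through a fixed edge, and a covering lemma gives good points on geodesic rays. For $p$ just above $p_*$ that density need not be small. We then apply the covering lemma along paths in $Y$ that use as few open edges as possible. These paths need not be quasi-geodesics. We prove a Morse lemma which holds only at the selected points, and this is enough.

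\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects facts on hyperbolic graphs, Green functions and cuts. Section~\ref{sec:ineq} proves Theorem~\ref{thm:ineq}, and Section~\ref{sec:martin} deduces Theorem~\ref{thm:criterion}. The covering lemma is in Section~\ref{sec:cover}. It is applied to Theorem~\ref{thm:A} in Section~\ref{sec:appI}, and to Theorems~\ref{thm:B} and~\ref{thm:C} in Section~\ref{sec:appII}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions and notation}
Throughout, $X$ is an infinite connected simple graph with degrees at most $\Delta$. We use the same letter for a subgraph and its vertex set. The length of a path $P$ is $|P|$, and cycles are simple. For $A\subset V$, let $\partial_XA$ be the set of edges with exactly one endpoint in $A$. The \emph{Cheeger constant} of $X$ is at least $h$ if $|\partial_XA|\ge h|A|$ for all finite $A$, and $X$ is \emph{non-amenable} if this holds for some $h>0$.

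\subsection{Hyperbolic graphs}
Put $(x|y)_z=\frac12\big(d(z,x)+d(z,y)-d(x,y)\big)$. We assume that for some $\delta\ge1$ and all vertices,
\begin{equation}\label{eq:hyp}
(x|y)_z\ge\min\{(x|w)_z,(w|y)_z\}-\delta .
\end{equation}
The following facts are standard; see \cite{CDP}.
\begin{enumerate}
\item[(H1)] Every geodesic from $x$ to $y$ has a vertex within distance $(x|y)_z+3\delta$ of $z$.
\item[(H2)] If $\ell\ge1$ and $d(x_{i-1},x_i)\le t$ for $1\le i\le\ell$, then $(x_0|x_\ell)_z\ge\min_id(z,x_i)-t-\delta\lceil\log_2\ell\rceil$.
\item[(H3)] There is $c_0=c_0(\delta)\ge1$ with the following property. If $\bar u,\bar v$ are nearest points to $u,v$ on a geodesic $\gamma$, and $d(u,v)\le d(u,\gamma)$, then $d(\bar u,\bar v)\le c_0$.
\item[(H4)] Every cycle is a sum modulo $2$ of cycles whose length is bounded in terms of $\delta$.
\end{enumerate}
The space $X\cup\partial X$ is compact and metrizable. For fixed $z$, the product $(x|y)_z$ tends to infinity when $x,y$ tend to the same boundary point. It is bounded when $x,y$ range over sets with disjoint closures.

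\subsection{Random walks}
A \emph{trajectory} is a finite path $\pi=(v_0,\dots,v_\ell)$ in $K$, with repetitions allowed. Its \emph{weight} is $\wt(\pi)=\prod_{i=0}^\ell\deg_K(v_i)^{-1}$. Then $\G(x,y)$ is the total weight of the trajectories from $x$ to $y$. The weight of a concatenation of two trajectories is at most $\Delta$ times the product of their weights.

Suppose that $K$ is transient and $\varphi\ge0$ is superharmonic, for instance $\varphi=\G(\cdot,y)$. Then
\begin{equation}\label{eq:harnack}
\varphi(x)\le\Delta^{d_K(x,z)}\varphi(z)
\qquad\text{and}\qquad
\varphi(x)\ge\frac{\G(x,z)}{\G(z,z)}\,\varphi(z).
\end{equation}
The second inequality holds because $\G(x,z)/\G(z,z)$ is the probability of reaching $z$ from $x$. A positive harmonic function $\varphi$ is \emph{minimal} if every harmonic $\psi$ with $0\le\psi\le\varphi$ is a multiple of $\varphi$.

\subsection{Cuts and holes}
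Fix a family $\Cy$ of cycles of length at most $t$, where $t\ge3$, such that every cycle is a finite sum of members of $\Cy$ modulo $2$. Define $Y$ as in the introduction and let $\Delta_Y$ be its maximal degree. We refer to edges of $X$, viewed as vertices of $Y$, as \emph{sites}. Given a configuration of open and closed edges, a \emph{hole} is a component of the subgraph of $Y$ induced by the closed sites.

A \emph{cut} is a set $\partial_XU$ with $U\subset V$. Its two sides are $U$ and $V\setminus U$. A path crosses it an odd number of times exactly when its endpoints lie on different sides. The parity arguments below go back to Babson--Benjamini \cite{BB} and Tim\'ar \cite{Timar}.

\begin{lem}\label{lem:parity}
A set $F\subset E$ that meets each member of $\Cy$ in an even number of edges is a cut.
\end{lem}

\begin{proof}
Every closed path crosses $F$ an even number of times. Let $U$ be the set of vertices reached from a fixed vertex by a path that crosses $F$ an even number of times. Then $F=\partial_XU$.
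\end{proof}

\begin{lem}\label{lem:reroute}
Let $P$ be a geodesic from $u$ to $v$, and suppose that the union $H$ of the holes meeting $P$ is finite. Then $u$ and $v$ are joined by an open path of length at most $|P|+\Delta_Y|H|$, or they lie on different sides of a finite cut all of whose edges are closed.
\end{lem}

\begin{proof}
Let $W$ be the set of open edges that lie on $P$ or are adjacent in $Y$ to a site of $H$. Then $|W|\le|P|+\Delta_Y|H|$. Let $U$ be the set of vertices joined to $u$ by a path in $W$. If $v\in U$, the first alternative holds.

Otherwise put $F=H\cap\partial_XU$. Consider a member of $\Cy$ that meets $H$. Its closed edges lie in $H$. Its open edges lie in $W$, and hence not in $\partial_XU$. So it meets $F$ and $\partial_XU$ in the same edges, and their number is even. Thus $F$ is a cut by Lemma~\ref{lem:parity}. For the same reason $P$ meets $F$ and $\partial_XU$ in the same edges, and their number is odd.
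\end{proof}

\section{Ancona inequality at good points}\label{sec:ineq}

In this section $z$ is an $L$-good point of $K$. By (G2), $K$ is infinite. For a finitely supported function $f$ on $K$, let $\D(f)=\sum(f(x)-f(y))^2$, where the sum is over the edges $xy$ of $K$. We fix the constants
\[
\iota=\frac1{2L},\qquad c=\frac\iota\Delta,\qquad\varepsilon=\frac{\iota^2}{4\Delta},\qquad s=1+\frac\varepsilon\Delta,\qquad C_0=\frac2\varepsilon .
\]

\subsection{The ocean}
The set $O$ below is Vir\'ag's ocean \cite{Virag}. We prove the two properties that we need.

\begin{lem}\label{lem:ocean}
There is a set $O\subset K$ such that
\begin{enumerate}
\item $2\varepsilon\sum_{x\in O}f(x)^2\le\D(f)$ for every finitely supported $f$;
\item $|B\cap O|\ge c|B|$ for every finite set $B\ni z$ that is connected in $K$. In particular $z\in O$.
\end{enumerate}
\end{lem}

\begin{proof}
For finite $A\subset K$ put $\Phi(A)=\iota|A|-|\partial_KA|$. Then
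\[
\Phi(A\cup B)+\Phi(A\cap B)\ge\Phi(A)+\Phi(B).
\]
Call a finite set $Q$ a \emph{core} if $\Phi(Q)>\Phi(Q')$ for all $Q'\subsetneq Q$. The empty set is a core. If $Q$ is a core and $B$ is finite, then $\Phi(B\cup Q)\ge\Phi(B)$, strictly unless $Q\subset B$. Applying this twice shows that a union of two cores is a core. Let $I$ be the union of all cores and let $O=K\setminus I$. Every finite subset of $I$ lies in a core.

(1) Let $A\subset O$ be finite, and let $Q$ be a core containing all neighbours of $A$ in $I$. Among the subsets of $A\cup Q$ that maximize $\Phi$, choose a minimal one $Q'$. It is a core, so $Q'\subset Q$. Hence $\Phi(A\cup Q)\le\Phi(Q')\le\Phi(Q)$, that is,
\[
\iota|A|\le|\partial_K(A\cup Q)|-|\partial_KQ| .
\]
An edge of $\partial_K(A\cup Q)\setminus\partial_KQ$ joins $A$ to $O\setminus A$. So there are at least $\iota|A|$ edges between $A$ and $O\setminus A$. Apply this to the level sets of $f^2$ in $O$ and use the Cauchy--Schwarz inequality:
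\[
\iota\sum_Of^2\le\sum_{xy\subset O}|f(x)^2-f(y)^2|\le\D(f)^{1/2}\Big(2\Delta\sum_Of^2\Big)^{1/2}.
\]
This gives (1).

(2) Let $Q_0$ be a core containing $B\cap I$, and let $Q$ be the union of the components of $Q_0$ that meet $B$. Since $\Phi(Q)=\Phi(Q_0)-\Phi(Q_0\setminus Q)\ge0$, we have $|\partial_KQ|\le\iota|Q|$. The set $B'=B\cup Q=(B\cap O)\cup Q$ is connected and contains $z$. By (G2),
\[
2\iota|B'|\le|\partial_KB'|\le\Delta|B\cap O|+\iota|B'|,
\]
and (2) follows.
\end{proof}

\subsection{Trajectories with large range}
The next estimate replaces the spectral gap.

\begin{prop}\label{prop:range}
Let $a,b\in K$ and $n\in\mathbb R$. The trajectories from $a$ to $b$ that visit at least $n$ distinct vertices have total weight at most
\[
C_0\big(1+d_K(z,a)+d_K(z,b)\big)\,s^{\,d_K(z,a)-cn}.
\]
In particular $K$ is transient, $\G(z,z)\le C_0$, and $\G(z,y)\to0$ as $y$ leaves every finite set.
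\end{prop}

\begin{proof}
Let $\Omega\subset K$ be finite with $a,b\in\Omega$. Let $\mathbf A$ be the adjacency matrix of $K$ restricted to $\Omega$. Let $\mathbf D$ be the diagonal matrix on $\Omega$ with entries $\deg_K(x)-\varepsilon\mathbf 1_O(x)>0$, and put $\mathbf M=\mathbf D-\mathbf A$. For $f$ supported in $\Omega$, Lemma~\ref{lem:ocean}(1) gives
\[
\langle f,\mathbf Mf\rangle=\D(f)-\varepsilon\sum_Of^2\ge\tfrac12\D(f).
\]
So $\mathbf M$ is positive definite. The non-negative symmetric matrix $\mathbf D^{-1/2}\mathbf A\mathbf D^{-1/2}$ has largest eigenvalue below $1$, and hence spectral radius below $1$ by the Perron--Frobenius theorem. Let $n_O(\pi)$ be the number of visits of $\pi$ to $O$. The Neumann series gives
\[
\mathbf M^{-1}(a,b)=\sum_\pi\prod_i\frac1{\deg_K(v_i)-\varepsilon\mathbf 1_O(v_i)}\ge\sum_\pi\wt(\pi)\,s^{n_O(\pi)},
\]
where $\pi=(v_i)$ ranges over the trajectories from $a$ to $b$ in $\Omega$.

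Since $z\in O$, we have
\[
f(a)^2\le2f(z)^2+2d_K(z,a)\D(f)\le\big(\varepsilon^{-1}+2d_K(z,a)\big)\D(f).
\]
Therefore $\mathbf M^{-1}(a,a)=\max_{f\ne0}f(a)^2/\langle f,\mathbf Mf\rangle\le C_0+4d_K(z,a)$, and likewise for $b$. By positive definiteness, $\mathbf M^{-1}(a,b)$ is at most the average of these two diagonal entries. Letting $\Omega$ increase to $K$, we obtain
\begin{equation}\label{eq:moment}
\sum_{\pi:a\to b}\wt(\pi)\,s^{n_O(\pi)}\le C_0\big(1+d_K(z,a)+d_K(z,b)\big).
\end{equation}

Suppose that $\pi$ visits at least $n$ vertices. Apply Lemma~\ref{lem:ocean}(2) to the union of $\pi$ and a shortest path in $K$ from $z$ to $a$. This gives $n_O(\pi)\ge cn-d_K(z,a)$, and the estimate follows from \eqref{eq:moment}. For the last assertions take $a=z$, $b=y$ and $n=d_K(z,y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ineq}}
The lower bound follows from \eqref{eq:harnack} and $\G(z,z)\le C_0$. For the upper bound write $|v|=d(z,v)$, and fix an integer $D=D(\delta,\Delta,L)\ge1$ with
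\begin{equation}\label{eq:D}
s^{\,cD/c_0-L}\ge2\Delta^{L+1}.
\end{equation}
The constants $C_1,C_2$ below depend only on $\delta,\Delta,L,r$.

Let $\gamma$ be a geodesic of $X$ from $x$ to $y$. By (H1) it has a vertex $m$ with $|m|\le r+3\delta$. For every vertex $v$ choose a nearest point $\bar v\in\gamma$. Put
\[
N=\{v\in K:d(v,\gamma)\le D\},\quad N_-=\{v\in N:\bar v\in[x,m]\},\quad N_+=\{v\in N:\bar v\in[m,y]\}.
\]
Then $N=N_-\cup N_+$, $x\in N_-$ and $y\in N_+$. For $a\in N_-$ and $b\in N_+$, let $w(a,b)$ be the total weight of the trajectories from $a$ to $b$ with no interior vertex in $N$.

\smallskip\noindent\textbf{Step 1: splitting.}
Cut a trajectory from $x$ to $y$ at its first visit $b$ to $N_+$, and at its last visit $a$ to $N_-$ up to that time. The middle piece has no interior vertex in $N$. Using (G1), the first inequality in \eqref{eq:harnack} and the symmetry of $\G$, we get
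\begin{equation}\label{eq:split}
\G(x,y)\le\Delta^2\sum_{a,b}\G(x,a)\,w(a,b)\,\G(b,y)\le\Delta^2\,\G(x,z)\G(z,y)\sum_{a,b}\Delta^{L(|a|+|b|)}w(a,b).
\end{equation}

\smallskip\noindent\textbf{Step 2: the middle piece has large range.}
Take a trajectory counted in $w(a,b)$, and let $\ell$ be the length of its loop-erasure. If $\ell\le1$, then $d(\bar a,\bar b)\le2D+1$. If $\ell\ge2$, then all vertices of the loop-erasure are at distance at least $D$ from $\gamma$. Cutting it into pieces of length at most $D$ and using (H3) gives $d(\bar a,\bar b)\le c_0(\ell/D+1)$. On the other hand, $m$ lies between $\bar a$ and $\bar b$, so
\[
d(\bar a,\bar b)\ge|a|+|b|-2(D+r+3\delta).
\]
In both cases the trajectory visits at least $\frac D{c_0}(|a|+|b|)-C_1$ distinct vertices.

\smallskip\noindent\textbf{Step 3: summation.}
Put $j=|a|+|b|$. Proposition~\ref{prop:range}, (G1) and \eqref{eq:D} give
\[
\Delta^{Lj}w(a,b)\le C_2(1+j)\,\Delta^{Lj}s^{(L-cD/c_0)j}\le C_2(1+j)(2\Delta)^{-j}.
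\]
At most $(1+j)\Delta^j$ pairs $(a,b)$ have $|a|+|b|=j$. So the last sum in \eqref{eq:split} is at most $C_2\sum_j(1+j)^22^{-j}$. \qed

\section{Martin kernels at conical limits of good points}\label{sec:martin}

We now pass from the inequality to the boundary. The argument follows the classical scheme of \cite{Ancona}; see also \cite[Lemma 4.1]{CDG} for minimality along a sequence of points.

\begin{lem}\label{lem:converge}
Let $\xi$ be a conical limit of good points $z_n$. As $y\in K$ tends to $\xi$, the kernels $k_y$ converge to a minimal harmonic function $k_\xi$, and $k_\xi(z_n)\to\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:harnack}, every sequence of kernels $k_y$ with $y\to\xi$ has a convergent subsequence. Let $\varphi$ be such a limit. It is positive and harmonic, with $\varphi(o)=1$.

Fix $x\in K$. For large $n$ we have $(o|x)_{z_n}\ge d(o,z_n)-d(o,x)>r+\delta+1$. For such $n$, \eqref{eq:conical} and \eqref{eq:hyp} give $(x|y)_{z_n}\le r+\delta+1$ for all $y$ close to $\xi$. Apply Theorem~\ref{thm:ineq} at $z_n$, divide by $\G(o,y)$ and pass to the limit. This yields
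\begin{equation}\label{eq:limit}
C^{-1}\G(x,z_n)\varphi(z_n)\le\varphi(x)\le C\,\G(x,z_n)\varphi(z_n)\qquad\text{for all large }n,
\end{equation}
where $C$ does not depend on $x$, $n$ or $\varphi$.

Let $\psi\ge0$ be harmonic. By \eqref{eq:harnack}, $\psi(x)\ge C_0^{-1}\G(x,z_n)\psi(z_n)$. Together with \eqref{eq:limit} this gives
\begin{equation}\label{eq:inf}
\inf_K\frac\psi\varphi\ge\frac1{CC_0}\limsup_{n\to\infty}\frac{\psi(z_n)}{\varphi(z_n)} .
\end{equation}
Now suppose that $0\le\psi\le\varphi$, and let $\alpha$ and $\beta$ be the infimum and supremum of $\psi/\varphi$. Apply \eqref{eq:inf} to $\psi-\alpha\varphi$ and to $\beta\varphi-\psi$. In both cases the left side is zero, so $\psi(z_n)/\varphi(z_n)$ tends to $\alpha$ and also to $\beta$. Hence $\alpha=\beta$, and $\varphi$ is minimal.

Taking $x=o$ in \eqref{eq:limit} shows that $\varphi(z_n)$ is within a factor $C$ of $1/\G(o,z_n)$. Hence $\varphi(x)$ is within a factor $C^2$ of $k_{z_n}(x)$ for large $n$. Any other subsequential limit $\varphi'$ therefore satisfies $\varphi'\le C^4\varphi$, and $\varphi'=\varphi$ by minimality. Finally $\G(o,z_n)\to0$ by Proposition~\ref{prop:range} at $z_1$ and \eqref{eq:harnack}, so $\varphi(z_n)\to\infty$.
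\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The limit set is non-empty, so there is a good point $z$ and $K$ is transient. By Lemma~\ref{lem:converge} and the density of $K$, the identity extends to a continuous map from $K\cup\Lambda(K)$ to the Martin compactification. It sends $\Lambda(K)$ to minimal boundary points, and it is onto by compactness. It remains to prove injectivity on $\Lambda(K)$.

Let $\xi\in\Lambda(K)$, and let $F\subset\Lambda(K)\setminus\{\xi\}$ be closed. The product $(x|y)_z$ is bounded for $x$ near $\xi$ and $y$ near $F$. Theorem~\ref{thm:ineq} at $z$ gives a constant $C'$ with
\begin{equation}\label{eq:vanish}
k_\eta(x)\le C'\,\G(x,z)\,k_\eta(z)\qquad\text{for }\eta\in F\text{ and }x\in K\text{ near }\xi .
\end{equation}
So for $\eta\ne\xi$, the function $k_\eta$ tends to $0$ at $\xi$, whereas $k_\xi(z_n)\to\infty$. Thus $k_\eta\ne k_\xi$.
\end{proof}

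The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} will verify the hypothesis of Theorem~\ref{thm:criterion}. So it suffices to prove Corollary~\ref{cor:dirichlet} under that hypothesis.

\begin{proof}[Proof of Corollary~\ref{cor:dirichlet}]
Part (1) is the Poisson--Martin representation \cite[\S24]{Woess}. By the same theory, the walk from $x$ converges to a point of $\Lambda(K)$ whose law $\nu_x$ satisfies $d\nu_x(\eta)=k_\eta(x)\,d\nu_o(\eta)$. Integrating \eqref{eq:vanish} gives $\nu_x(F)\le C'\G(x,z)$, which tends to $0$ as $x\to\xi$. So $\nu_x$ converges weakly to the point mass at $\xi$, and $x\mapsto\int f\,d\nu_x$ is the required extension of $f$.
\end{proof}

\section{A covering lemma}\label{sec:cover}

The following Vitali-type lemma moves an estimate anchored at one vertex to infinitely many vertices of a ray. The new constant does not depend on the vertex. For a weight function $a$ and a finite set $\Pi$, write $a(\Pi)=\sum_{e\in\Pi}a(e)$.

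\begin{lem}\label{lem:cover}
Let $a,b\ge0$ be functions on the vertices of a graph, and let $e_0,e_1,\dots$ be vertices lying in this order on an infinite simple path $\sigma$. Let $\theta\ge1$, $\alpha>0$ and $B\ge0$. Assume that
\begin{enumerate}
\item $a(e_n)\ge1$ and $a(\sigma[e_0,e_n])\le n+1$ for all $n$;
\item $a(\Pi)\ge|i-j|/\theta$ for every finite connected set $\Pi$ containing $e_i$ and $e_j$;
\item $b(\Pi)\le\alpha\,a(\Pi)+B$ for every finite connected set $\Pi\ni e_0$.
\end{enumerate}
Then for infinitely many $i$, every finite connected set $\Pi\ni e_i$ satisfies $b(\Pi)\le7\theta\alpha\,a(\Pi)$.
\end{lem}

\begin{proof}
Suppose not. Then there is $N$ such that for each $i\ge N$ some finite connected $\Pi_i\ni e_i$ has $b(\Pi_i)>7\theta\alpha\,a(\Pi_i)$. Fix $n>N$. Go through $\Pi_N,\dots,\Pi_n$ in order of non-increasing $a$-weight, and keep each set that is disjoint from those already kept. Let $S$ be the total $a$-weight of the kept sets.

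Every $\Pi_i$ meets a kept set $\Pi_j$ with $a(\Pi_j)\ge a(\Pi_i)$. By (2), $|i-j|\le2\theta\,a(\Pi_j)$. Since $a(\Pi_j)\ge1$, at most $5\theta\,a(\Pi_j)$ indices $i$ satisfy this inequality. Hence $n-N+1\le5\theta S$.

The union of the kept sets with $\sigma[e_0,e_n]$ is connected and contains $e_0$. Its $a$-weight is at most $S+n+1\le6\theta S+N$, and its $b$-weight exceeds $7\theta\alpha S$. By (3), $\theta\alpha S\le\alpha N+B$. This is impossible for large $n$, because $S\ge(n-N+1)/(5\theta)$.
\end{proof}

\section{Application (I): percolation with $p$ close to one}\label{sec:appI}

We prove Theorem~\ref{thm:A}. By (H4), take for $\Cy$ all cycles of length at most $t=t(\delta)$. Let $Y^+$ be obtained from $Y$ by also joining any two edges that share an endpoint, and let $\Delta^+$ bound its degree in terms of $\Delta$ and $t$. In this section, connectedness of a set of sites refers to $Y^+$. Endpoints of adjacent sites are at distance at most $t$. Hence
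\begin{equation}\label{eq:far}
\text{a connected set containing the $i$-th and $j$-th edges of a geodesic has at least $|i-j|/t$ sites.}
\end{equation}
Let $b(\Pi)$ be the number of closed sites in $\Pi$, and put
\[
\beta=\min\Big\{\frac h{2\Delta},\frac1{2t+2}\Big\},\qquad\alpha=\frac\beta{7t}.
\]
Call a site $e$ \emph{clean} if $b(\Pi)\le\beta|\Pi|$ for every finite connected $\Pi\ni e$. A clean site is open.

\subsection{The probabilistic input}
At most $(3\Delta^+)^n$ connected sets of $n$ sites contain a given site. Each has at least $\alpha n$ closed sites with probability at most $2^n(1-p)^{\alpha n}$. Choose $p_0<1$ with $6\Delta^+(1-p_0)^\alpha<1$, and let $p>p_0$. By the Borel--Cantelli lemma, almost surely for every site $e$ there is $B(e)<\infty$ such that
\begin{equation}\label{eq:sparse}
b(\Pi)\le\alpha|\Pi|+B(e)\qquad\text{for all finite connected }\Pi\ni e .
\end{equation}
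Fix a configuration with this property. All its holes are finite.

\subsection{Clean sites give good points}

\begin{lem}\label{lem:clean}
Let $z$ be an endpoint of a clean site $e$.
\begin{enumerate}
\item The vertex $z$ is an $L$-good point of its own cluster, with $L=\max\{2/h,\,1+2\Delta_Y\}$.
\item If $e$ lies on a geodesic whose two endpoints belong to a cluster $K$, then $z\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $A\ni z$ be a finite connected subset of the cluster. The edges with an endpoint in $A$ form a connected set of at most $\Delta|A|$ sites, and it contains $e$. So at most $\beta\Delta|A|\le h|A|/2$ of them are closed. Hence at least $h|A|/2$ edges of $\partial_XA$ are open, which gives (G2).

Let $v\ne z$ be in the cluster of $z$. Let $P$ be a geodesic from $z$ to $v$, and let $H$ be the union of the holes meeting $P$. The set $\{e\}\cup P\cup H$ is connected, so $|H|\le\beta(1+|P|+|H|)$. Thus $|H|\le2|P|$. No closed cut separates $z$ from $v$, so Lemma~\ref{lem:reroute} gives (G1).

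(2) Let the geodesic run from $x$ to $y$, and suppose that the cluster $U$ of $z$ is not $K$. All edges of $\partial_XU$ are closed, and the segment $[x,z]$ crosses $\partial_XU$ an odd number of times. So for some hole $H$ it crosses $F=H\cap\partial_XU$ an odd number of times. The edges in which a member of $\Cy$ meets $\partial_XU$ all lie in one hole. Hence $F$ is a cut by Lemma~\ref{lem:parity}.

This cut separates $x$ from $z$. It is closed, so it does not separate $x$ from $y$. Therefore $[z,y]$ also crosses $F$. Thus $H$ contains the $i$-th and $j$-th edges of the geodesic for some $i<j$, with $e$ between them. By \eqref{eq:far}, the segment from the $i$-th to the $j$-th edge has at most $2(j-i)\le2t|H|$ edges. Its union with $H$ is connected and contains $e$. So $|H|\le\beta(1+2t)|H|$, contrary to the choice of $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $K$ be an infinite cluster, $o\in K$ and $\xi\in\Lambda(K)$. Choose $y_m\in K$ tending to $\xi$. After passing to a subsequence, geodesics $[o,y_m]$ converge to a ray that tends to $\xi$. Let $e_0,e_1,\dots$ be its edges. They form a simple path in $Y^+$.

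Apply Lemma~\ref{lem:cover} with $a\equiv1$ and $\theta=t$. Its hypotheses follow from \eqref{eq:far} and \eqref{eq:sparse}. So infinitely many $e_i$ are clean. Let $z_n$ be their initial vertices. Each clean $e_i$ lies on $[o,y_m]$ for large $m$, so $z_n$ is an $L$-good point of $K$ by Lemma~\ref{lem:clean}. Moreover $(o|y_m)_{z_n}=0$ for large $m$, and \eqref{eq:hyp} gives \eqref{eq:conical} with $r=\delta$. Theorem~\ref{thm:criterion} applies.
\end{proof}

\section{Application (II): one-ended graphs and the hyperbolic plane}\label{sec:appII}

Let $X$ and $\Cy$ be as in Theorem~\ref{thm:B}. From now on, connectedness of a set of sites refers to $Y$. For each site $e$ choose an endpoint $\dot e\in V$. If $e$ and $f$ are adjacent in $Y$, then $d(\dot e,\dot f)\le t$.

\subsection{The graph $Y$}

\begin{lem}\label{lem:Y}\leavevmode
\begin{enumerate}
\item There is $\kappa\ge1$ such that any two edges sharing an endpoint are at distance at most $\kappa$ in $Y$. Hence $Y$ is connected and $d_Y(e,f)\le\kappa\big(d(\dot e,\dot f)+1\big)$.
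\item If $A\subset V$ and $V\setminus A$ are both connected in $X$, then $\partial_XA$ is connected in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We first show that $X$ has no cut vertex. Otherwise every vertex is one. Since $X$ is one-ended, we may choose $v$ and a finite component $F$ of $X-v$ of least possible size. For $w\in F$, the infinite connected set $V\setminus F$ avoids $w$. So a finite component of $X-w$ lies in $F\setminus\{w\}$, a contradiction.

Consequently two edges sharing an endpoint lie on a common cycle. Write this cycle as a sum of members of $\Cy$. Each member lies in one component of $Y$. So the part of the cycle in any one component has even degree at every vertex, and is therefore empty or the whole cycle. Thus the two edges are at finite distance in $Y$. There are finitely many orbits of such pairs, which gives $\kappa$.

(2) Let $F$ be a component of $\partial_XA$ in $Y$. A member of $\Cy$ that meets $F$ has all its edges from $\partial_XA$ in $F$. So $F$ is a cut by Lemma~\ref{lem:parity}. Each of the connected sets $A$ and $V\setminus A$ lies on one side of $F$. As $F$ is non-empty, $F=\partial_XA$.
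\end{proof}

\subsection{Dense sites}
Write $\|\Pi\|$ for the number of open sites in $\Pi$.

\begin{defn}
A site $e$ is \emph{$M$-dense} if $|\Pi|\le M\|\Pi\|$ for every finite connected set $\Pi\ni e$.
\end{defn}

A dense site is open. If a dense site exists, then all holes are finite, because $Y$ is connected.

We use the following theorem of Antunovi\'c and Veseli\'c \cite{AV}: in subcritical Bernoulli site percolation on a connected, locally finite, quasi-transitive graph, the size of the cluster of a vertex has an exponential tail. The next proof is a sprinkling argument of the kind used in \cite[Appendix]{CP}.

\begin{lem}\label{lem:sprinkle}
If $p>p_*$, then almost surely some site is $M$-dense for some $M<\infty$.
\end{lem}

\begin{proof}
Fix $p'\in(p_*,p)$ and a site $e$. Closing each open edge independently with probability $q=1-p'/p$ produces percolation with parameter $p'$. Its closed sites form subcritical site percolation on $Y$. So $e$ lies in a hole of at least $n$ sites with probability at most $C\lambda^n$, for some $C$ and some $\lambda<1$.

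Let $E_n$ be the event that, at parameter $p$, some connected $\Pi\ni e$ has $|\Pi|=n$ and $\|\Pi\|\le\alpha n$. Given $E_n$, one such set becomes entirely closed with probability at least $q^{\alpha n}$. Hence $\mathbb P(E_n)\le C(\lambda q^{-\alpha})^n$, which is summable for small $\alpha>0$. So almost surely, for every site $e$ there is $n_0$ such that $E_n$ fails for all $n\ge n_0$. If $e$ is open, it is then $\max\{n_0,1/\alpha\}$-dense.
\end{proof}

\begin{prop}\label{prop:dense}
Suppose that $e$ is $M$-dense. Then there is a unique infinite cluster $K$, and it has an $L$-good point within distance $n_1$ of $\dot e$. The constants $L$ and $n_1$ depend only on $M$, $X$ and $\Cy$.
\end{prop}

\begin{proof}
Put $u=\dot e$. We claim that there is an integer $n_1$ such that
\begin{equation}\label{eq:iso}
\|\partial_XA\|\ge\frac h{2M}|A|\qquad\text{for all finite $X$-connected }A\ni u\text{ with }|A|\ge n_1 .
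\end{equation}
Let $\hat A\supset A$ be the complement of the infinite component of $X-A$. It is finite and connected. The set $\Pi=\partial_X\hat A$ is contained in $\partial_XA$, is connected by Lemma~\ref{lem:Y}(2), and has at least $h|\hat A|$ sites. Let $\rho$ be the distance from $u$ to $V\setminus\hat A$. Then $\hat A$ contains the ball of radius $\rho-1$ about $u$, so non-amenability gives $|\hat A|\ge(1+h/\Delta)^{\rho-1}$. By Lemma~\ref{lem:Y}(1), adding at most $\kappa\rho$ sites to $\Pi$ makes it a connected set containing $e$. Thus
\[
h|\hat A|\le|\Pi|\le M(\|\Pi\|+\kappa\rho).
\]
Since $\rho$ is at most logarithmic in $|\hat A|$, this proves \eqref{eq:iso}.

Suppose that all clusters meeting the ball of radius $n_1$ about $u$ were finite. Their union would have no open boundary edge, contrary to \eqref{eq:iso}. So this ball contains a vertex $z$ of an infinite cluster $K$. Since $X$ is one-ended, every finite cut has a finite side. Hence no finite closed cut separates two vertices of infinite clusters, and $K$ is the only infinite cluster by Lemma~\ref{lem:reroute}.

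Let $A\ni z$ be finite and connected in $K$. Then $|\partial_KA|\ge1$. If $|A|\ge n_1$, apply \eqref{eq:iso} to the union of $A$ and a geodesic from $z$ to $u$. This gives $|\partial_KA|\ge\frac h{2M}|A|-\Delta n_1$. These two bounds imply (G2) for a suitable $L$.

Finally let $v\in K\setminus\{z\}$. Let $P$ be a geodesic from $z$ to $v$, and let $H$ be the union of the holes meeting $P$. By Lemma~\ref{lem:Y}(1), there is a connected set $\Pi_0$ containing $e$ and the edges of $P$ with $|\Pi_0|\le\kappa(n_1+|P|)+1$. The set $\Pi_0\cup H$ is connected and has at most $|\Pi_0|$ open sites. So $|H|\le M|\Pi_0|$. Lemma~\ref{lem:reroute} now gives (G1), after enlarging $L$.
\end{proof}

\subsection{A Morse lemma at dense sites}
Call a finite simple path in $Y$ \emph{taut} if no path with the same endpoints has fewer open sites. Any two sites are joined by a taut path, and subpaths of taut paths are taut.

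\begin{lem}\label{lem:morse}
There is $R_0=R_0(M,X,\Cy)$ with the following property. If a taut path from $f$ to $f'$ passes through an $M$-dense site $e$, then $(\dot f|\dot f')_{\dot e}\le R_0$.
\end{lem}

\begin{proof}
Let $x_{-m},\dots,x_n$ be the chosen endpoints of the sites of the path, indexed so that $x_0=\dot e$ comes from $e$. Write $u=x_0$. For $i\le0\le j$, the subpath from index $i$ to index $j$ contains $e$, so it has at most $M$ times as many sites as open sites. By tautness, it has no more open sites than a shortest path in $Y$ with the same endpoints. Lemma~\ref{lem:Y}(1) therefore gives
\begin{equation}\label{eq:anchored}
j-i\le T\big(d(x_i,x_j)+1\big)\qquad\text{for }i\le0\le j,\qquad\text{where }T=2M\kappa .
\end{equation}

Put $R=(x_{-m}|x_n)_u$ and assume $R\ge2\delta$. Both $x_{-m}$ and $x_n$ are at distance at least $R$ from $u$. Let $j>0$ be the least index such that $d(u,x_k)\ge R$ for all $j\le k\le n$. Then $d(u,x_j)<R+t$ and $j\ge R/t$. We claim that
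\begin{equation}\label{eq:tail}
(x_j|x_n)_u\ge R-E,\qquad\text{where }N=\lceil TR\rceil\text{ and }E=1+t+\delta(3+\log_2N).
\end{equation}
This is clear if $j=n$. Otherwise set $j_0=j$ and $j_l=\min\{n,j+2^lN\}$ for $l\ge1$, and consider those $l$ with $j_l<n$. The block of indices from $j_l$ to $j_{l+1}$ has at most $2^{l+1}N$ steps. Its vertices are at distance at least $2^lR-1$ from $u$. For $l=0$ this holds by the choice of $j$, and for $l\ge1$ by \eqref{eq:anchored} with $i=0$. By (H2),
\[
(x_{j_l}|x_{j_{l+1}})_u\ge2^lR-1-t-\delta(l+2+\log_2N).
\]
Repeated use of \eqref{eq:hyp} gives
\[
(x_j|x_n)_u\ge\min_l\big\{(x_{j_l}|x_{j_{l+1}})_u-\delta(l+1)\big\}\ge\min_l\{2^lR-2\delta l\}-E=R-E,
\]
which is \eqref{eq:tail}.

By symmetry there is $i<0$ with $d(u,x_i)<R+t$ and $(x_i|x_{-m})_u\ge R-E$. Then $(x_i|x_j)_u\ge R-E-2\delta$, and so $d(x_i,x_j)\le2E+2t+4\delta$. Now \eqref{eq:anchored} gives
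\[
R/t\le j-i\le T(2E+2t+4\delta+1).
\]
Since $E$ is logarithmic in $R$, this bounds $R$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:sprinkle}, we may fix a configuration with an $M$-dense site $e_0$. By Proposition~\ref{prop:dense}, it has a unique infinite cluster $K$. Fix $o\in K$ and let $\xi$ be any point of $\partial X$.

Choose sites $f_m$ with $\dot f_m\to\xi$, and taut paths $\sigma_m$ from $e_0$ to $f_m$. After passing to a subsequence, the $\sigma_m$ converge to an infinite simple path $\sigma$ all of whose finite subpaths are taut. Since $e_0$ is dense, $\sigma$ has infinitely many open sites $e_0,e_1,\dots$. By tautness, a connected set containing $e_i$ and $e_j$ has at least $|i-j|$ open sites. So Lemma~\ref{lem:cover} applies with $a(\Pi)=\|\Pi\|$, $b(\Pi)=|\Pi|$, $\theta=1$, $\alpha=M$ and $B=0$. It shows that infinitely many sites of $\sigma$ are $7M$-dense.

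By Proposition~\ref{prop:dense}, there are $L$-good points $z_n\in K$ within uniformly bounded distance of these sites, with $L$ independent of $n$. In particular $d(o,z_n)\to\infty$. Each of these sites lies on $\sigma_m$ for all large $m$. By Lemma~\ref{lem:morse} there is $r$, independent of $n$, such that
\[
(o|\dot f_m)_{z_n}\le r\qquad\text{for all large }m .
\]
For such $m$ we have $(z_n|\dot f_m)_o\ge d(o,z_n)-r$. Hence $z_n\to\xi$, and $\xi\in\Lambda(K)$. By \eqref{eq:hyp}, condition \eqref{eq:conical} holds with constant $r+\delta$. So every point of $\partial X$ is a conical limit of good points, and Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The graph $X$ is quasi-isometric to $\mathbb H^2$. So it is hyperbolic, one-ended and non-amenable, with boundary $\partial\mathbb H^2$.

(1) Let $\Cy$ consist of the boundaries of the tiles. Every cycle is the sum of the boundaries of the tiles it encloses. Two sites are adjacent in $Y$ exactly when the corresponding edges of the dual graph $X^\dagger$ share an endpoint. Hence $p_c^{\mathrm{site}}(Y)$ is the bond threshold $p_c(X^\dagger)$. Benjamini and Schramm \cite[Theorem 3.8]{BS} proved that $p_c(X^\dagger)+p_u(X)=1$ for transitive, non-amenable, one-ended planar graphs. Thus $p_*=p_u$, and Theorem~\ref{thm:B} applies.

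(2) Here there are infinitely many infinite clusters, and $X$ is unimodular. Under these two conditions, almost surely every infinite cluster $K$ is transient and has infinitely many ends \cite[\S3]{LS}. This makes the Martin boundary disconnected \cite{PW}; we recall the argument.

Choose a finite set $S\subset K$ such that $K\setminus S$ has at least two infinite components. Let $U$ be one of them and put $U'=K\setminus(S\cup U)$. The Martin boundary is covered by two non-empty closed sets, consisting of the limits from $U$ and the limits from $U'$. Suppose that $\varphi$ lies in both. Let $\tau$ be the hitting time of $S$ by the walk $(Z_n)$. Then
\[
\varphi(x)=\mathbb E_x[\varphi(Z_\tau);\,\tau<\infty]
\]
holds for $x\notin U$ and for $x\notin U'$, and hence for all $x$. Therefore
\[
1=\varphi(o)=\mathbb E_o\varphi(Z_n)\le\max_S\varphi\cdot\mathbb P_o(Z_k\in S\text{ for some }k\ge n).
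\]
The right side tends to $0$ by transience, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ancona} A. Ancona, \emph{Positive harmonic functions and hyperbolicity}, in: Potential theory---surveys and problems (Prague, 1987), Lecture Notes in Math. 1344, Springer, 1988, 1--23.

\bibitem{ABGN} O. Angel, M. Barlow, O. Gurel-Gurevich and A. Nachmias, \emph{Boundaries of planar graphs, via circle packings}, Ann. Probab. 44 (2016).

\bibitem{AV} T. Antunovi\'c and I. Veseli\'c, \emph{Sharpness of the phase transition and exponential decay of the subcritical cluster size for percolation on quasi-transitive graphs}, J. Stat. Phys. 130 (2008).

\bibitem{BB} E. Babson and I. Benjamini, \emph{Cut sets and normed cohomology with applications to percolation}, Proc. Amer. Math. Soc. 127 (1999).

\bibitem{BLS} I. Benjamini, R. Lyons and O. Schramm, \emph{Percolation perturbations in potential theory and random walks}, in: Random walks and discrete potential theory (Cortona, 1997), Cambridge Univ. Press, 1999.

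\bibitem{BS} I. Benjamini and O. Schramm, \emph{Percolation in the hyperbolic plane}, J. Amer. Math. Soc. 14 (2001).

\bibitem{CP} D. Chen and Y. Peres, \emph{Anchored expansion, percolation and speed}, with an appendix by G. Pete, Ann. Probab. 32 (2004).

\bibitem{CDP} M. Coornaert, T. Delzant and A. Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{CDG} M. Cordes, M. Dussaule and I. Gekhtman, \emph{An embedding of the Morse boundary in the Martin boundary}, Algebr. Geom. Topol. 22 (2022).

\bibitem{GGPY} I. Gekhtman, V. Gerasimov, L. Potyagailo and W. Yang, \emph{Martin boundary covers Floyd boundary}, Invent. Math. 223 (2021).

\bibitem{HH} J. Hermon and T. Hutchcroft, \emph{Supercritical percolation on nonamenable graphs: isoperimetry, analyticity, and exponential decay of the cluster size distribution}, Invent. Math. 224 (2021).

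\bibitem{HP} T. Hutchcroft and Y. Peres, \emph{Boundaries of planar graphs: a unified approach}, Electron. J. Probab. 22 (2017).

\bibitem{LY} K. Liu and W. Yang, \emph{Ancona inequalities along generic geodesic rays}, arXiv:2509.11279.

\bibitem{LS} R. Lyons and O. Schramm, \emph{Indistinguishability of percolation clusters}, Ann. Probab. 27 (1999).

\bibitem{MS} P. Mathieu and A. Sisto, \emph{Deviation inequalities for random walks}, Duke Math. J. 169 (2020).

\bibitem{PW} M. Picardello and W. Woess, \emph{Martin boundaries of random walks: ends of trees and groups}, Trans. Amer. Math. Soc. 302 (1987).

\bibitem{Sak1} K. Sakamoto, \emph{Dimension formula for harmonic measures in invariant random graphs on Gromov hyperbolic spaces}, arXiv:2403.11406.

\bibitem{Sak2} K. Sakamoto, \emph{Continuity for random walks in hyperbolic percolation: drift, entropy, and dimension}, arXiv:2609.08519.

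\bibitem{Timar} \'A. Tim\'ar, \emph{Cutsets in infinite graphs}, Combin. Probab. Comput. 16 (2007).

\bibitem{Virag} B. Vir\'ag, \emph{Anchored expansion and random walk}, Geom. Funct. Anal. 10 (2000).

\bibitem{Woess} W. Woess, \emph{Random walks on infinite graphs and groups}, Cambridge Tracts in Math. 138, Cambridge Univ. Press, 2000.

\end{thebibliography}

\end{document}
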